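\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\subspace}[1]{\langle{#1}\rangle}
\newenvironment{alphalist}{\begin{enumerate}[label=(\alph*),itemsep=.3ex,topsep=.5ex]}{\end{enumerate}}

\begin{document}

\title{Non-Existence of Maximally Recoverable Tensor Codes\\ with a Reed--Solomon Factor}
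\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A tensor code is maximally recoverable if it corrects every erasure pattern that a generic tensor code with the same parameters corrects.
If one factor has a single parity check, the other one can be chosen as a Reed--Solomon code.
Brakensiek, Dhar, and Gopi asked whether Reed--Solomon codes still suffice for more parity checks.
We show that they do not.
For all redundancies $a\geq3$, $b\geq2$ and all lengths $m\geq a+12$, $n\geq b+7$, Pascal's theorem yields a pattern that is
generically correctable, but not correctable if the first factor is a Reed--Solomon code.
This determines all redundancies for which Reed--Solomon codes suffice.
More generally, the parity-check vectors of a long maximally recoverable tensor code of this kind lie on no hypersurface of bounded degree.
\end{abstract}

\section{Introduction}\label{S-Intro}

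Tensor codes are a standard way of protecting data that is stored on a rectangular array of servers.
One chooses a column code of length~$m$ with~$a$ parity checks and a row code of length~$n$ with~$b$ parity checks,
and stores a matrix whose columns and rows are codewords.
Following \cite{GHKSWY17}, the resulting code is called \emph{maximally recoverable} (MR) if it corrects as many
erasure patterns as these parameters permit.
Generic codes have this property, and one would like to know which structured codes have it as well.

For $b=1$ the answer is very satisfying.
In this case maximal recoverability is equivalent to the column code being a higher order MDS code \cite{BGM22}.
Generic Reed--Solomon codes are higher order MDS \cite{BGM23}, which rests on the GM-MDS theorem \cite{Lo21,YiHa19}.
In \cite{BDG24} this has been extended to the codes, and the duals of the codes, that are given by generic points on any
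irreducible variety not contained in a hyperplane.

Much less is known for $a,b\geq2$.
The description of the correctable patterns proposed in \cite{GHKSWY17} fails \cite{HPYW21}, and in characteristic zero these patterns are
the independent sets of the bipartite rigidity matroid of \cite{KNN16}; see \cite[Thm.~1.1]{BDGGL24}.
In \cite[Sec.~1.3]{BDG24} it was asked whether tensor products of generic Reed--Solomon codes are MR in this range, and the question
is repeated in \cite[Sec.~1]{BDGGL24}.
For $a=b=2$ this is trivially true, since every MDS code of redundancy~$2$ is a generalized Reed--Solomon code.
In this paper we show that the answer is negative for all other $a,b\geq2$.

Our weak-order viewpoint comes from, and our strategy resembles, the work of Gluesing-Luerssen and Jany \cite{GLJ23} on coproducts of $q$-matroids.
They interpret a universal object as a maximum in the weak order \cite[Rem.~5.7]{GLJ23}.
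To rule out universal objects, they glue representations of a uniform $q$-matroid into a block diagonal matrix and
show that the result detects an algebraic relation among the entries which is invisible in each summand \cite[Prop.~4.5]{GLJ23}.
Maximal recoverability is a universal property of the same kind; see Remark~\ref{R-Weak}.
Moreover, all MDS column codes represent the same uniform matroid, and the column checks of a tensor code form a block diagonal matrix
with~$n$ copies of this representation.
We will use the row checks to glue these copies in such a way that the result detects any prescribed relation.

The gluing is carried out in Section~\ref{S-Constr}.
It shows that two row checks suffice to express every iterated sum and intersection of the subspaces spanned by the parity-check vectors of the column code.
In Section~\ref{S-RS} we apply this to Pascal's theorem and obtain our main result.
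For $a\geq3$ and $b\geq2$, no tensor code with $m\geq a+12$ and $n\geq b+7$ is MR if its column code is a generalized Reed--Solomon code.
This holds over every field, for all evaluation points, and for every row code.
The number of additional parity checks needed to repair the defect grows at least linearly with $\min\{m-a,n-b\}$.

In Section~\ref{S-Hyper} we show that no other variety can replace the moment curve.
If $b\geq2$ and the lengths are large, then the parity-check vectors of an MR code avoid all hypersurfaces of a given degree.
Thus the result of \cite{BDG24} on duals of algebraic codes fails for every proper subvariety once there is a second row check.
The short Section~\ref{S-Moment} contains a consequence for rigidity theory: the moment curve is generic for Kalai's hyperconnectivity matroid
only in dimension at most~$2$.

We wish to point out some related ideas.
Higher order MDS codes are defined by intersections of spans \cite{BGM22}, and Theorem~\ref{T-Generic} extends this condition to expressions of arbitrary depth.
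Iterated tensor products with the uniform matroid~$U_{2,3}$ are used in \cite{BGILPS25} to produce intersections of flats.
We obtain a similar effect inside a single tensor product whose second factor is an arbitrary MDS code.
The arithmetic in Section~\ref{S-Hyper} is the classical one of von Staudt.
Finally, Tyomkyn has shown that the generic tensor product of two uniform matroids is the freest linear one \cite{Ty26a}, but in general not the freest abstract one \cite{Ty26b}.
Those results compare the generic product with larger classes of products, whereas we compare it with a smaller class.

\textbf{Notation:}
Throughout, $K$ is a field of arbitrary characteristic and $[n]=\{1,\ldots,n\}$.
We write $\subspace{\,\cdot\,}$ for the linear span.
A tuple of at least~$a$ vectors in~$K^a$ is in \emph{general position} if any~$a$ of them are linearly independent.
The letters~$p$ and~$q$ always denote tuples $p=(p_1,\ldots,p_m)$ in~$K^a$ and $q=(q_1,\ldots,q_n)$ in~$K^b$, where $m>a\geq1$ and $n>b\geq1$.
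The tuples $\hat p,\hat q$ have the same format, but their entries are independent indeterminates over~$K$.

\section{Basic Notions of Tensor Codes}\label{S-Basic}

\begin{defi}\label{D-Tensor}
Let $\cC(p)=\{x\in K^m\mid \sum_i x_ip_i=0\}$. We call $p_1,\ldots,p_m$ the \emph{parity-check vectors} of this code.
The \emph{tensor code} $\cC(p,q)=\cC(p)\otimes\cC(q)$ consists of all $c\in K^{m\times n}$ that satisfy the
column equations and the row equations
\[
   \sum_{i=1}^m c_{ij}p_i=0\ \text{ for all }j\in[n],\qquad \sum_{j=1}^n c_{ij}q_j=0\ \text{ for all }i\in[m].
\]
A \emph{pattern} is a subset $\Gamma\subseteq[m]\times[n]$.
We denote by $\cC_\Gamma(p,q)$ the space of codewords with support in~$\Gamma$ and by $\nu_\Gamma(p,q)$ its dimension.
The pattern is \emph{correctable} for $(p,q)$ if $\nu_\Gamma(p,q)=0$.
\end{defi}

The number $\nu_\Gamma(p,q)$ is the nullity of the set of columns indexed by~$\Gamma$ in a parity-check matrix of $\cC(p,q)$.
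Hence the correctable patterns are the independent sets of a matroid $\cB(p,q)$ with rank function $|\Gamma|-\nu_\Gamma(p,q)$.
The rank of a polynomial matrix does not increase under specialization, and therefore
\begin{equation}\label{e-Semi}
   \nu_\Gamma(p,q)\geq\nu_\Gamma(p,\hat q)\geq\nu_\Gamma(\hat p,\hat q)
\end{equation}
for all $p,q$ over~$K$ or over an extension of~$K$.

\begin{defi}\label{D-MR}
A pattern is \emph{generically correctable} if it is correctable for $(\hat p,\hat q)$.
The code $\cC(p,q)$ is \emph{maximally recoverable} (MR) if every generically correctable pattern is correctable for $(p,q)$.
\end{defi}

\begin{rem}\label{R-Weak}
By \eqref{e-Semi} the matroid $\cB(\hat p,\hat q)$ is the maximum in the weak order among the matroids $\cB(p,q)$ over extensions of~$K$.
A code is MR if and only if it attains this maximum, that is, if and only if
$\nu_\Gamma(p,q)=\nu_\Gamma(\hat p,\hat q)$ for all patterns~$\Gamma$.
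\end{rem}

We need two simple facts. Both are well known, and we include the short proofs.

\begin{lemma}\label{L-GenPos}
If $\cC(p,q)$ is MR, then $p$ and $q$ are in general position.
\end{lemma}

\begin{proof}
Let $S\subseteq[m]$ and $T\subseteq[n]$ with $|S|=a$ and $|T|=b+1$.
The column equations show that $S\times T$ is generically correctable.
Suppose that the vectors $p_i,\,i\in S,$ are dependent.
Then there is a nonzero $x\in\cC(p)$ with support in~$S$, and there is always a nonzero $y\in\cC(q)$ with support in~$T$.
The codeword $(x_iy_j)_{i,j}$ shows that $\cC(p,q)$ is not MR. The argument for~$q$ is the same.
\end{proof}

\begin{lemma}\label{L-Project}
Let $U\subseteq[m]$ be such that the vectors $p_i,\,i\in U,$ are independent.
Let $\bar p$ be the tuple of the images of $p_i,\,i\notin U,$ in $K^a/\subspace{p_i\mid i\in U}$.
Then every $\Gamma_0\subseteq([m]\setminus U)\times[n]$ satisfies
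\[
   \nu_{\Gamma_0\cup(U\times[n])}(p,q)=\nu_{\Gamma_0}(\bar p,q).
\]
\end{lemma}

\begin{proof}
Deleting the coordinates in~$U$ is an isomorphism $\cC(p)\longrightarrow\cC(\bar p)$.
Tensoring with $\cC(q)$, we see that deleting the rows in~$U$ is an isomorphism $\cC(p,q)\longrightarrow\cC(\bar p,q)$.
A codeword has support in $\Gamma_0\cup(U\times[n])$ if and only if its image has support in~$\Gamma_0$.
\end{proof}

We now turn to the codes of interest.
The dual of a generalized Reed--Solomon code is again such a code, and thus the following agrees with the usual definition.

\begin{defi}\label{D-GRS}
A \emph{generalized Reed--Solomon (GRS) code} of redundancy~$a$ is a code $\cC(p)$ with
\[
   p_i=\lambda_i\,(u_i^{a-1},\,u_i^{a-2}v_i,\,\ldots,\,v_i^{a-1}),
\]
where $\lambda_i\in K^*$ and the $(u_i:v_i)$ are distinct points of $\PP^1(K)$.
\end{defi}

The state of affairs for a single row check is as follows.
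We use this result only for the positive parts of Corollaries~\ref{C-Class} and~\ref{C-Variety}.

\begin{theo}[\cite{BGM22,BGM23,BDG24}]\label{T-Known}
Let $b=1$ and $q_j\neq0$ for all~$j$. Then $\cC(p,q)$ is MR in each of the following cases.
\begin{alphalist}
\item $p_i=(1,t_i,\ldots,t_i^{a-1})$ with independent indeterminates $t_1,\ldots,t_m$.
\item $K$ is algebraically closed, and $p_1,\ldots,p_m$ are independent generic points of an irreducible variety in~$K^a$ that lies in no hyperplane through the origin.
\end{alphalist}
\end{theo}

\section{Erasure Patterns for Subspace Constructions}\label{S-Constr}

In this section we associate a pattern to every expression that is built from the spaces $\subspace{p_i}$ by sums and intersections.
Throughout the section let $b\geq2$ and $1\leq N\leq m$.

\begin{defi}\label{D-Constr}
\emph{Constructions on}~$[N]$ are defined recursively.
A construction is a tuple
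\[
   \tau=\big(I;\,(\tau_1,\tau_1'),\ldots,(\tau_r,\tau_r')\big),
\]
where $I\subseteq[N]$, $r\geq0$, and all $\tau_l,\tau_l'$ are constructions. If $r=0$, we simply write $\tau=I$.
The \emph{value} and the \emph{size} of~$\tau$ are
\[
   \tau(p)=\subspace{p_i\mid i\in I}+\sum_{l=1}^r\big(\tau_l(p)\cap\tau_l'(p)\big),\qquad
   s(\tau)=r+\sum_{l=1}^r\big(s(\tau_l)+s(\tau_l')\big).
\]
\end{defi}

For constructions $\sigma$ and~$\tau$ we form $\sigma+\tau$ by taking the union of the two sets and concatenating the two lists of pairs.
It has value $\sigma(p)+\tau(p)$ and size $s(\sigma)+s(\tau)$.
Furthermore, $(\emptyset;(\sigma,\tau))$ has value $\sigma(p)\cap\tau(p)$.
Thus constructions can express all iterated sums and intersections of $\subspace{p_1},\ldots,\subspace{p_N}$.

Unfolding the recursion turns~$\tau$ into a rooted tree.
Its \emph{nodes} are the root~$\tau$ and the nodes of all $\tau_l$ and~$\tau_l'$, where different occurrences of the same construction count as different nodes.
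Each pair $(j,j')$ in the list of a node~$k$ gives a \emph{fork} $\phi=(k,j,j')$ with \emph{parent}~$k$ and \emph{children} $j,j'$.
A construction of size~$s$ has~$s$ forks and $2s+1$ nodes.
For a node~$k$ we denote by $I_k$ its subset of~$[N]$, by $\Phi_k$ the set of forks with parent~$k$, and by $V_k=V_k(p)$ its value.
The \emph{excess} of~$k$ is
\begin{equation}\label{e-Excess}
   \delta_k(p)=|I_k|+\sum_{(k,j,j')\in\Phi_k}\dim(V_j\cap V_{j'})-\dim V_k.
\end{equation}
It measures how far the sum defining~$V_k$ is from being direct.

\begin{defi}\label{D-Pattern}
Let~$\cT$ be a list of~$t$ constructions on~$[N]$ whose sizes add up to~$s$. Suppose that
\[
   m\geq N+as\quad\text{and}\quad n\geq b+2s+t.
\]
For the forks~$\phi$ of~$\cT$ choose pairwise disjoint sets $R_\phi\subseteq[m]\setminus[N]$ of cardinality~$a$.
Identify the $2s+t$ nodes with distinct elements of~$[n]$.
Choose a set $Z\subseteq[n]$ of cardinality~$b$ that contains no node, and a subset $Z_0\subseteq Z$ of cardinality $b-2$.
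The \emph{pattern of}~$\cT$ is
\[
   \Gamma(\cT)=\big([N]\times Z\big)\ \cup\ \bigcup_{k}\big(I_k\times\{k\}\big)\ \cup\
   \bigcup_{\phi=(k,j,j')}R_\phi\times\big(\{k,j,j'\}\cup Z_0\big).
\]
\end{defi}

Each fork occupies exactly $b+1$ columns, and this is where we need $b\geq2$.
As we will see, the rows in~$R_\phi$ feed one and the same vector of~$K^a$ into the column equations of $k$, $j$, and~$j'$.

\begin{prop}\label{P-System}
Let $p$ and $q$ be in general position.
Then $\cC_{\Gamma(\cT)}(p,q)$ is isomorphic to the solution space $L(\cT)$ of the following linear system.
The unknowns are scalars $x_{ik}\in K$, for all nodes~$k$ and $i\in I_k$, and vectors $f_\phi\in K^a$, for all forks~$\phi$.
For each node~$k$ there is the equation
\begin{equation}\label{e-Node}
   \sum_{i\in I_k}x_{ik}p_i+\sum_{\phi\in\Phi_k}f_\phi=
   \begin{cases} f_\psi,&\text{if $k$ is a child of the fork }\psi,\\ 0,&\text{if $k$ is a root.}\end{cases}
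\end{equation}
\end{prop}

\begin{proof}
Let $\phi=(k,j,j')$ be a fork.
Since~$q$ is in general position, there is, up to scaling, a unique nonzero word $\beta^\phi\in\cC(q)$ with support in
$\{k,j,j'\}\cup Z_0$, and all its entries in these $b+1$ positions are nonzero.
We fix the scalings, along with scalars $w_k\in K^*$ for the nodes, by descending from the roots.
For a root~$k$ let $w_k=1$.
If $w_k$ is defined and $\phi=(k,j,j')\in\Phi_k$, then scale $\beta^\phi$ so that $\beta^\phi_k=w_k$, and set
$w_j=-\beta^\phi_j$ and $w_{j'}=-\beta^\phi_{j'}$.

Let now $c\in K^{m\times n}$ have support in $\Gamma(\cT)$. We treat the equations of Definition~\ref{D-Tensor} in three steps.

1) We start with the row equations.
A row $i\in R_\phi$ satisfies its equation if and only if it equals $y_i\beta^\phi$ for some $y_i\in K$.
The vectors $p_i,\,i\in R_\phi,$ form a basis of~$K^a$, and thus the scalars $(y_i)_{i\in R_\phi}$ correspond bijectively to the
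vectors $f_\phi=\sum_{i\in R_\phi}y_ip_i\in K^a$.
For a row $i\in[N]$ we write $c_{ik}=w_kx_{ik}$ whenever $i\in I_k$.
Since the vectors $q_z,\,z\in Z,$ form a basis of~$K^b$, the equation of this row can be solved uniquely for the entries $c_{iz},\,z\in Z$.
All other rows are zero.
Hence the matrices with support in $\Gamma(\cT)$ that satisfy all row equations are parametrized, linearly and bijectively, by arbitrary values $x_{ik}$ and~$f_\phi$.

2) Let $c$ be such a matrix, and let $g_j=\sum_ic_{ij}p_i$ for $j\in[n]$.
For a node~$k$ our choice of scalings gives
\[
   g_k=w_k\Big(\sum_{i\in I_k}x_{ik}p_i+\sum_{\phi\in\Phi_k}f_\phi-f_\psi\Big),
\]
where $k$ is a child of~$\psi$, and the last term is absent if~$k$ is a root.
Thus the column equation $g_k=0$ is equivalent to~\eqref{e-Node}.

3) Suppose that $g_k=0$ for all nodes~$k$. Columns that are neither nodes nor in~$Z$ are zero.
With the aid of the row equations we obtain in $K^a\otimes K^b$
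\[
   \sum_{z\in Z}g_z\otimes q_z=\sum_{j=1}^ng_j\otimes q_j=\sum_{i=1}^mp_i\otimes\Big(\sum_{j=1}^nc_{ij}q_j\Big)=0.
\]
The vectors $q_z,\,z\in Z,$ are independent, and so $g_z=0$ for all $z\in Z$.
Hence the remaining column equations hold automatically.
\end{proof}

\begin{theo}\label{T-Excess}
Let $p$ and $q$ be in general position. Then
\[
   \nu_{\Gamma(\cT)}(p,q)=\sum_{k}\delta_k(p),
\]
where the sum runs over all nodes of~$\cT$.
\end{theo}

\begin{proof}
The system \eqref{e-Node} splits into separate systems for the members of~$\cT$.
Thus it suffices to compute $\dim L(\tau)$ for a single construction $\tau=(I;(\tau_1,\tau_1'),\ldots,(\tau_r,\tau_r'))$.
Let $S(\tau)$ be the solution space of the equations \eqref{e-Node} for all nodes other than the root.
Let $e:S(\tau)\longrightarrow K^a$ be given by the left hand side of the equation of the root, so that $L(\tau)=\ker e$.
We show by induction on the size that
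\[
    e(S(\tau))=\tau(p)\quad\text{and}\quad\dim L(\tau)=\sum_k\delta_k(p).
\]
An element of $S(\tau)$ consists of scalars $(x_i)_{i\in I}$, vectors $f_1,\ldots,f_r$, and elements
$h_l\in S(\tau_l)$ and $h_l'\in S(\tau_l')$ such that $e(h_l)=f_l=e(h_l')$ for all~$l$.
Forgetting the $h_l$ and~$h_l'$ defines a linear map
\[
    \eta:S(\tau)\longrightarrow W:=K^I\oplus\bigoplus_{l=1}^r\big(\tau_l(p)\cap\tau_l'(p)\big).
\]
By the induction hypothesis~$\eta$ is well defined and surjective. Its kernel is $\bigoplus_l\big(L(\tau_l)\oplus L(\tau_l')\big)$.
Furthermore, $e=\sigma\circ\eta$, where $\sigma:W\longrightarrow K^a$ maps $(x,f)$ to $\sum_i x_ip_i+\sum_lf_l$.
The image of~$\sigma$ is $\tau(p)$, and by \eqref{e-Excess} the dimension of its kernel is the excess of the root.
Since $\dim\ker e=\dim\ker\eta+\dim\ker\sigma$, both statements follow.
\end{proof}

As a consequence, the parity-check vectors of an MR code cannot be told apart from generic ones by any construction that fits into the array.

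\begin{theo}\label{T-Generic}
Let $s\geq1$, $m\geq N+as$, and $n\geq b+2s+1$. If $\cC(p,q)$ is MR, then
\[
   \dim\tau(p)=\dim\tau(\hat p)
\]
for every construction~$\tau$ on~$[N]$ of size at most~$s$.
\end{theo}

\begin{proof}
By Lemma~\ref{L-GenPos} the tuples $p$ and $q$ are in general position.
We use induction on the size of $\tau=(I;(\tau_1,\tau_1'),\ldots,(\tau_r,\tau_r'))$ and denote its root by~$k$.
Theorem~\ref{T-Excess} gives
\[
   \delta_k(p)=\nu_{\Gamma(\tau)}(p,q)-\sum_{l=1}^r\big(\nu_{\Gamma(\tau_l)}(p,q)+\nu_{\Gamma(\tau_l')}(p,q)\big),
\]
and the same formula holds for $(\hat p,\hat q)$. Hence $\delta_k(p)=\delta_k(\hat p)$ by Remark~\ref{R-Weak}.
Next,
\[
   \dim\big(\tau_l(p)\cap\tau_l'(p)\big)=\dim\tau_l(p)+\dim\tau_l'(p)-\dim(\tau_l+\tau_l')(p).
\]
The three constructions on the right hand side have smaller size than~$\tau$.
Therefore the left hand side does not change when we replace~$p$ by~$\hat p$.
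Now \eqref{e-Excess} shows that $\dim\tau(p)=\dim\tau(\hat p)$.
\end{proof}

\section{Non-Existence of MR Codes with a Reed--Solomon Factor}\label{S-RS}

For $a=3$ the parity-check vectors of a GRS code lie on a conic. This is detected by the construction
\begin{equation}\label{e-Pascal}
   \pi=\Big(\emptyset;\ \big(\{1,2\},\{4,5\}\big),\ \big(\{2,3\},\{5,6\}\big),\ \big(\{3,4\},\{6,1\}\big)\Big)
\end{equation}
on~$[6]$, which has size~$3$.
The next lemma is Pascal's theorem together with its converse. We give a proof that works in every characteristic.

\begin{lemma}\label{L-Pascal}
Let $p_1,\ldots,p_6\in K^3$ be in general position.
Then every node of~$\pi$ other than the root has excess~$0$.
The root has positive excess if and only if a nonzero quadratic form vanishes on $p_1,\ldots,p_6$.
For $\hat p_1,\ldots,\hat p_6$ there is no such form.
\end{lemma}

\begin{proof}
The first statement holds because any two of the vectors are independent.
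Choose coordinates such that $p_1,p_3,p_5$ are multiples of the standard basis vectors $e_1,e_2,e_3$, and $p_2=(1,1,1)$.
Write $p_4=(x_1,x_2,x_3)$ and $p_6=(y_1,y_2,y_3)$. All these entries are nonzero.
The three intersections in \eqref{e-Pascal} are $1$-dimensional, and they are spanned by the rows of the first of the matrices
\[
   A=\begin{pmatrix}x_1&x_2&x_2\\ y_1&y_2&y_1\\ x_1y_3&x_3y_2&x_3y_3\end{pmatrix},\qquad
   B=\begin{pmatrix}1&1&1\\ x_2x_3&x_1x_3&x_1x_2\\ y_2y_3&y_1y_3&y_1y_2\end{pmatrix}.
\]
Hence the root has positive excess if and only if $\det A=0$.
The quadratic forms that vanish on $e_1,e_2,e_3$ are the linear combinations of $X_2X_3,\,X_1X_3,\,X_1X_2$.
Thus a nonzero quadratic form vanishes on all six vectors if and only if $\det B=0$.
Expanding the determinants, we find
\[
  \det A=-\det B=x_1x_3y_2y_3-x_1x_3y_1y_2-x_2x_3y_1y_3+x_1x_2y_1y_3+x_2x_3y_1y_2-x_1x_2y_2y_3.
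\]
This proves the equivalence.
For generic vectors the $x_i$ and $y_i$ are algebraically independent over~$K$, and so this expression is nonzero.
\end{proof}

\begin{exa}\label{E-Pascal}
Let $(a,b)=(3,2)$ and $(m,n)=(15,9)$. The pattern $\Gamma(\pi)$ is shown below in transposed form.
Here $Z=\{z_1,z_2\}$, the root is~$k$, and the forks are $(k,j_l,j_l')$ for $l=1,2,3$.
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccc|ccc|ccc|ccc}
     &1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
 z_1 &*&*&*&*&*&*& & & & & & & & & \\
 z_2 &*&*&*&*&*&*& & & & & & & & & \\ \hline
 k   & & & & & & &*&*&*&*&*&*&*&*&*\\ \hline
 j_1 &*&*& & & & &*&*&*& & & & & & \\
 j_1'& & & &*&*& &*&*&*& & & & & & \\ \hline
 j_2 & &*&*& & & & & & &*&*&*& & & \\
 j_2'& & & & &*&*& & & &*&*&*& & & \\ \hline
 j_3 & & &*&*& & & & & & & & &*&*&*\\
 j_3'&*& & & & &*& & & & & & &*&*&*
\end{array}
\]
It has $51=an+bm-ab$ elements, which is the redundancy of the tensor code.
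Let $p$ and $q$ be in general position.
By Theorem~\ref{T-Excess} and Lemma~\ref{L-Pascal}, the pattern is correctable if and only if $p_1,\ldots,p_6$ do not lie on a conic.
\end{exa}

We can now prove our main result.

\begin{theo}\label{T-Main}
Let $a\geq3$, $b\geq2$, and $t\geq1$, and suppose that $m\geq a+3+9t$ and $n\geq b+7t$.
There exists a pattern $\Gamma\subseteq[m]\times[n]$ such that the following holds for every field~$K$.
\begin{alphalist}
\item $\Gamma$ is generically correctable.
\item If $\cC(p)$ is a GRS code of redundancy~$a$, then $\nu_\Gamma(p,q)\geq t$ for every~$q$.
\end{alphalist}
In particular, if $m\geq a+12$ and $n\geq b+7$, then no tensor code whose column code is a GRS code of redundancy~$a$ is MR.
\end{theo}

\begin{proof}
Let $U$ consist of the last $a-3$ elements of~$[m]$, and let~$\cT$ be the list of~$t$ copies of~$\pi$.
This list has $3t$ forks and $7t$ nodes, and $m-|U|\geq 6+9t$.
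Hence we may form the pattern $\Gamma_0=\Gamma(\cT)\subseteq([m]\setminus U)\times[n]$ for the redundancies $(3,b)$.
Set
\[
   \Gamma=\Gamma_0\cup(U\times[n]).
\]

(a) Choose~$p$ as follows. The vectors $p_i,\,i\in U,$ are the last $a-3$ standard basis vectors, and all other entries of~$p$ are new indeterminates.
Then the tuple~$\bar p$ of Lemma~\ref{L-Project} is a generic tuple in a space of dimension~$3$.
By Lemma~\ref{L-Pascal} all nodes of~$\cT$ have excess~$0$ at~$\bar p$.
Thus Lemma~\ref{L-Project} and Theorem~\ref{T-Excess} give $\nu_\Gamma(p,\hat q)=\nu_{\Gamma_0}(\bar p,\hat q)=0$.
By \eqref{e-Semi} the pattern~$\Gamma$ is generically correctable.

(b) Let~$p$ be as in Definition~\ref{D-GRS}.
We identify the linear forms on~$K^a$ with the binary forms~$G$ of degree $a-1$, so that~$G$ maps $p_i$ to $\lambda_iG(u_i,v_i)$.
Let~$F$ be the binary form of degree $a-3$ whose zeros are the points $(u_i:v_i),\,i\in U$.
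The forms that vanish on all $p_i,\,i\in U,$ are the products of~$F$ with quadratic forms.
Thus, in suitable coordinates,
\[
   \bar p_i=\lambda_iF(u_i,v_i)\,(u_i^2,\,u_iv_i,\,v_i^2)\ \text{ for }i\notin U.
\]
These vectors are in general position, and the form $X_1X_3-X_2^2$ vanishes on them.
By Lemma~\ref{L-Pascal} each of the~$t$ roots of~$\cT$ has positive excess at~$\bar p$.
Using \eqref{e-Semi}, Lemma~\ref{L-Project}, and Theorem~\ref{T-Excess}, we arrive at
\[
   \nu_\Gamma(p,q)\geq\nu_\Gamma(p,\hat q)=\nu_{\Gamma_0}(\bar p,\hat q)\geq t.\qedhere
\]
\end{proof}

\begin{rem}\label{R-Repair}
In the situation of Theorem~\ref{T-Main}(b), every subcode of $\cC(p,q)$ of codimension less than~$t$ contains a nonzero word with support in~$\Gamma$.
Hence at least
\[
    \min\Big\{\Big\lfloor\frac{m-a-3}{9}\Big\rfloor,\ \Big\lfloor\frac{n-b}{7}\Big\rfloor\Big\}
\]
additional parity checks, of whatever support, are needed in order to correct all generically correctable patterns.
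\end{rem}

This leads to a complete answer to the question in \cite[Sec.~1.3]{BDG24}.

\begin{cor}\label{C-Class}
For $a,b\geq1$ the following are equivalent.
\begin{alphalist}
\item For all $m>a$ and $n>b$ there is an MR code over some finite field whose factors are GRS codes of lengths $m,n$ and redundancies $a,b$.
\item $\min\{a,b\}=1$ or $a=b=2$.
\end{alphalist}
\end{cor}

\begin{proof}
If (b) fails, then after transposing we have $a\geq3$ and $b\geq2$. Thus (a) fails by Theorem~\ref{T-Main}.

Suppose that (b) holds. Consider the Reed--Solomon codes whose evaluation points are independent indeterminates over~$\F_2$.
If $\min\{a,b\}=1$, their tensor product is MR by Theorem~\ref{T-Known}(a).
If $a=b=2$, the same is true because $\hat p_i$ and $\hat q_j$ are nonzero multiples of vectors $(1,t_i)$ and $(1,t_j')$ with algebraically
independent $t_i,t_j'$, and scaling the parity-check vectors does not change any~$\nu_\Gamma$.
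Finally, being MR and having distinct evaluation points are guaranteed by the non-vanishing of finitely many nonzero polynomials in these points.
Hence we may specialize to a large finite field.
\end{proof}

\section{Parity-Check Vectors on a Hypersurface}\label{S-Hyper}

In this section we show that the conic plays no special role.
Let $a\geq3$ and $N\geq a+2$, and let~$p$ be in general position.
There is a unique basis $e_1,\ldots,e_a$ of~$K^a$ such that $e_j\in\subspace{p_j}$ for $j\in[a]$ and $p_{a+1}=e_1-e_2-\ldots-e_a$.
For $i>a$ we define the \emph{coordinates} $\xi_{ij}=\xi_{ij}(p)$ by
\[
   \subspace{p_i}=\Big\langle e_1-\sum_{j=2}^a\xi_{ij}e_j\Big\rangle.
\]
Thus $\xi_{a+1,j}=1$ for all~$j$.
We collect the $\xi_{ij}$ with $a+2\leq i\leq N$ and $2\leq j\leq a$ in a tuple~$\xi(p)$.
If $(x_{ij})_j$ is the coordinate vector of~$p_i$ in the basis $p_1,\ldots,p_a$, then
$\xi_{ij}=x_{ij}x_{a+1,1}/(x_{i1}x_{a+1,j})$.
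This shows that the entries of $\xi(\hat p)$ are algebraically independent over~$K$.

For $\lambda\in K$ and distinct $i,j\in[a]$ set $P_{ij}(\lambda)=\subspace{e_i-\lambda e_j}$.
The following is a version of von Staudt's ruler constructions that involves no exceptional cases.

\begin{lemma}\label{L-Staudt}
Let~$g$ be a polynomial in the variables~$\xi$ with non-negative integer coefficients.
There exists a construction~$\tau_g$ on~$[N]$, independent of the field, such that
\[
   \tau_g(p)=P_{12}\big(g(\xi(p))\big)\ \text{ for all $p$ in general position.}
\]
\end{lemma}

\begin{proof}
Write $E_j=\subspace{e_j}=\subspace{p_j}$ for $j\in[a]$.
Comparing coefficients, one obtains the following identities for all $\lambda,\mu\in K$:
\begin{align}
   \Big(\subspace{p_i}+\sum_{l\neq1,j}E_l\Big)\cap(E_1+E_j)&=P_{1j}(\xi_{ij})&&\text{for $i>a$ and $j\geq2$},\label{e-Coord}\\
   \big(P_{1j}(1)+P_{1k}(1)\big)\cap(E_j+E_k)&=P_{jk}(1)&&\text{for distinct $j,k\geq2$},\label{e-Unit}\\
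   \big(P_{ij}(\lambda)+P_{jk}(\mu)\big)\cap(E_i+E_k)&=P_{ik}(\lambda\mu)&&\text{for distinct $i,j,k\in[a]$}.\label{e-Mult}
\end{align}
Taking $i=a+1$ in \eqref{e-Coord}, we can construct $P_{1j}(1)=P_{j1}(1)$. Together with \eqref{e-Unit} this gives all $P_{jk}(1)$.
Hence we may apply \eqref{e-Mult} with $\lambda=1$ or $\mu=1$ to change either index.
In this way we obtain $P_{12}(\xi_{ij})$ from $P_{1j}(\xi_{ij})$, as well as $P_{13}(\lambda)$ and $P_{32}(\lambda)$ from $P_{12}(\lambda)$.
We also have $P_{12}(0)=E_1$. This settles the variables and the constants $0$ and~$1$.

Suppose now that $P_{12}(\lambda)$ and $P_{12}(\mu)$ have been constructed.
Then \eqref{e-Mult} with $(i,j,k)=(1,3,2)$ gives $P_{12}(\lambda\mu)$. Furthermore,
\[
   Q:=\big(P_{12}(\lambda)+E_3\big)\cap\big(P_{13}(1)+E_2\big)=\subspace{e_1-\lambda e_2-e_3},
\]
and $\big(Q+P_{32}(\mu)\big)\cap(E_1+E_2)=P_{12}(\lambda+\mu)$.
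Since~$g$ is obtained from the variables and $0,1$ by sums and products, the statement follows.
\end{proof}

\begin{theo}\label{T-Hyper}
Let $a\geq3$ and $D\geq1$. There exists an integer $\ell=\ell(a,D)$ with the following property.
If $b\geq2$, $m\geq\ell$, $n\geq b+\ell$, and $\cC(p,q)$ is an MR code over any field, then no nonzero form of degree~$D$ vanishes on
all of $p_1,\ldots,p_m$.
\end{theo}

\begin{proof}
Let $\mu_1,\ldots,\mu_M$ be the monomials of degree at most~$D$ in $a-1$ variables, and set $N=a+1+M$.
Consider the integer polynomial
\[
   f=\det\big(\mu_l(\xi_{i2},\ldots,\xi_{ia})\big)_{a+2\leq i\leq N,\ 1\leq l\leq M}.
\]
Different rows involve disjoint sets of variables. Hence the $M!$ terms of the determinant are distinct monomials with coefficients~$\pm1$,
and~$f$ is nonzero in every characteristic.
Write $f=g-h$, where $g$ and~$h$ have non-negative coefficients, and let $\tau=\tau_g+\tau_h$ with the constructions of Lemma~\ref{L-Staudt}.
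For every~$p$ in general position we have
\begin{equation}\label{e-Test}
   \dim\tau(p)=\begin{cases}1,&\text{if }f(\xi(p))=0,\\ 2,&\text{otherwise.}\end{cases}
\end{equation}
In particular, $\dim\tau(\hat p)=2$.
Let $s\geq1$ be an upper bound for the size of~$\tau$ and set $\ell=N+as$. This number depends only on $a$ and~$D$, and $\ell\geq2s+1$.

Let now $\cC(p,q)$ be as in the statement.
Then~$p$ is in general position by Lemma~\ref{L-GenPos}, and Theorem~\ref{T-Generic} together with \eqref{e-Test} shows that $f(\xi(p))\neq0$.
Suppose that a nonzero form of degree~$D$ vanishes on all~$p_i$.
Write it in the basis $e_1,-e_2,\ldots,-e_a$ and set the first variable equal to~$1$.
The result is a nonzero polynomial of degree at most~$D$ that vanishes at $(\xi_{i2},\ldots,\xi_{ia})$ for $a+2\leq i\leq N$.
Its coefficient vector lies in the kernel of the above matrix. Hence $f(\xi(p))=0$, which is a contradiction.
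\end{proof}

Consequently, Theorem~\ref{T-Known}(b) extends to $b\geq2$ only in the trivial case.

\begin{cor}\label{C-Variety}
Let $K$ be algebraically closed, and let $\cX\subseteq\PP^{a-1}$ be an irreducible projective variety that lies in no hyperplane.
For $b\geq1$ the following are equivalent.
\begin{alphalist}
\item For all $m>a$ and $n>b$ there is an MR code $\cC(p,q)$ over~$K$ with $\subspace{p_i}\in\cX$ for all~$i$.
\item $b=1$ or $\cX=\PP^{a-1}$.
\end{alphalist}
\end{cor}

\begin{proof}
If (b) holds, then generic points of the affine cone over~$\cX$ and a generic~$q$ give an MR code.
This follows from Theorem~\ref{T-Known}(b) in the first case and from the definition in the second one.
Since maximal recoverability is a Zariski open condition, we may specialize to points over~$K$.

Suppose that $b\geq2$ and $\cX\neq\PP^{a-1}$.
Then $a\geq3$, because a proper irreducible subvariety of~$\PP^1$ is a point.
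Furthermore, some nonzero form vanishes on~$\cX$. Thus Theorem~\ref{T-Hyper} shows that (a) fails.
\end{proof}

\begin{exa}\label{E-Families}
Let $a\geq3$ and $b\geq2$.
\begin{alphalist}
\item Let $p_i=(f_1(t_i),\ldots,f_a(t_i))$ for polynomials $f_1,\ldots,f_a$ of degree at most~$d$, where $d\geq1$.
There are $2d^2+3d+1$ monomials of degree~$2d$ in $f_1,f_2,f_3$, and they lie in a space of dimension $2d^2+1$.
Hence a nonzero form of degree~$2d$ vanishes on all~$p_i$.
Therefore $\cC(p,q)$ is not MR if $m,\,n-b\geq\ell(a,2d)$.
\item Let $K$ be an extension of a finite field~$\F_r$.
A Gabidulin code with respect to~$\F_r$ has parity-check vectors $p_i=(t_i,t_i^r,\ldots,t_i^{r^{a-1}})$, and the form
$X_2^{r+1}-X_1^rX_3$ vanishes on them.
Therefore $\cC(p,q)$ is not MR if $m,\,n-b\geq\ell(a,r+1)$, no matter how large~$K$ is.
\end{alphalist}
\end{exa}

\section{Hyperconnectivity on the Moment Curve}\label{S-Moment}

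In this short section we translate Theorem~\ref{T-Main} into the language of rigidity theory.
Let $v=(v_1,\ldots,v_N)$ be a tuple in~$K^d$.
A graph on~$[N]$ is independent in the \emph{hyperconnectivity matroid} $\cH(v)$ of \cite{Ka85} if the zero matrix is the only
alternating matrix $\omega\in K^{N\times N}$ that is supported on the edges and satisfies $\sum_j\omega_{ij}v_j=0$ for all~$i$.
For generic~$v$ we denote this matroid by~$\cH_d(N)$.

Crespo Ruiz and Santos \cite{CRS23} proved that hyperconnectivity and bar-and-joint rigidity coincide for points on the moment curve, and that
both coincide with cofactor rigidity on a conic.
They also observed that generic points on the moment curve yield $\cH_2(N)$ if $d=2$.
If this were true for all~$d$, it would prove the conjecture that every independent graph of $\cH_d(N)$ is independent in the generic
$d$-dimensional rigidity matroid; see \cite[Conj.~4.3]{CRS23}.
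However, it fails in every higher dimension.

\begin{theo}\label{T-Moment}
Let $d\geq3$ and $N\geq 2d+19$.
There is a bipartite graph on~$[N]$ that is independent in $\cH_d(N)$, but dependent in $\cH(v)$ whenever
$v_i=(1,t_i,\ldots,t_i^{d-1})$ with distinct $t_1,\ldots,t_N\in K$.
\end{theo}

\begin{proof}
Let $m=d+12$ and $n=N-m$, so that $n\geq d+7$. Split the tuple as $v=(p,q)$ with~$p$ of length~$m$.
We regard a pattern $\Gamma\subseteq[m]\times[n]$ as a bipartite graph on~$[N]$.
The alternating matrices supported on its edges are those of the form
\[
   \omega=\begin{pmatrix}0&c\\-c^{\sf T}&0\end{pmatrix},
\]
where~$c$ has support in~$\Gamma$.
The conditions on~$\omega$ are the row and column equations for~$c$.
Thus the graph is independent in $\cH(v)$ if and only if~$\Gamma$ is correctable for $(p,q)$.
Now apply Theorem~\ref{T-Main} with $a=b=d$ and $t=1$.
\end{proof}

\section*{Open Problems}
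\begin{enumerate}[label=(\arabic*),itemsep=.5ex]
\item We do not claim that the lengths in Theorem~\ref{T-Main} are minimal.
      For which $(m,n)$ is the product of two generic Reed--Solomon codes of redundancies $(3,2)$ still MR?
\item Theorem~\ref{T-Hyper} fixes the redundancy~$a$ and concerns parity-check vectors.
      One may instead fix the dimension of the column code and place the columns of a generator matrix on a given curve.
      For the moment curve, Theorem~\ref{T-Main} excludes maximal recoverability for long codes of dimension at least~$12$.
      Our arguments do not decide the case of smaller dimensions or of other curves.
\item Our proof gives no useful bound on $\ell(a,D)$. Is there a bound that is polynomial in~$D$ for fixed~$a$?
\end{enumerate}

\end{document}
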